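\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{float}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\simpl}{simpl}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\E}{E}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\X}{\mathbb{X}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\title{Approximating $(k,\ell)$-Median Clustering by Stable Shortcutting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2020, Buchin, Driemel and Rohde gave a bicriteria approximation scheme for $(k,\ell)$-median clustering of polygonal curves in $\R^d$ under the Fr\'echet distance. It computes $k$ centers with at most $2\ell-2$ vertices each, whose cost is within a factor $1+\eps$ of the best cost achievable with $\ell$ vertices, in time linear in the number of curves and polynomial in their complexity. We give a short, self-contained proof of this theorem. Our algorithm computes a rough solution, draws one sample with probabilities proportional to the distances from this solution, and tries all centers on grids around the sampled vertices. The analysis rests on the observation that each optimal center can be replaced by a candidate that serves the whole sample and is determined by only $2\ell-1$ sampled curves. By symmetry, a further random curve is unlikely to change this candidate. We need no recursion, concentration bound, coreset or VC-dimension bound. For constant $d$, $k$ and $\ell$, the running-time is polynomial in $1/\eps$ and logarithmic in the inverse failure probability.
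\end{abstract}

\section{Introduction}

Trajectories and time-series are commonly modeled as polygonal curves and compared by their Fr\'echet distance, which follows the curves continuously and does not care how densely they were sampled. To cluster such data, Driemel, Krivo\v{s}ija and Sohler~\cite{DKS16} proposed the $(k,\ell)$-median problem: for $n$ curves with at most $m$ vertices each, find $k$ center curves with at most $\ell$ vertices each that minimize the total distance of the input curves to their nearest centers. The bound $\ell$ keeps the centers from imitating noise.

The problem resists the usual discretization, because a vertex of an optimal center may lie far from all input vertices, somewhere along a bundle of long edges. Buchin, Driemel and Rohde~\cite{BDR} got around this by cutting off such vertices with shortcuts, which raises the number of vertices to at most $2\ell-2$. They obtained the first $(1+\eps)$-approximation of the cost in arbitrary fixed dimension. Their shortcuts are easy to picture, but the argument that turns them into a linear-time algorithm is long. Here we replace it by a short one.

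\subsection{Related Work}

Driemel et al.~\cite{DKS16} gave approximation schemes for curves in $\R$, and showed that the Fr\'echet distance has unbounded doubling dimension even on curves of bounded complexity. The problem is NP-hard already for $k=1$ when $\ell$ is part of the input~\cite{BDS20}. For the discrete Fr\'echet distance, where center vertices do stay close to input vertices, approximation schemes appear in~\cite{BDS20,NT20,DHPS25}.

The proof in~\cite{BDR} has four layers. A $34$-approximation for one center is derived from a sampling theorem of Indyk~\cite{Indyk00} and an algorithm for curve simplification. A shortcutting lemma for sets of curves identifies $2\ell-4$ subsets of a cluster that a sample has to hit. Superset-sampling~\cite{KSS04} and a case analysis from~\cite{NT20} then produce candidates for any cluster that makes up a constant fraction of the input. Lastly, a generalization of the recursive scheme of Ackermann et al.~\cite{ABS10} prunes the input until the small clusters become large. Cheng and Huang~\cite{CH23} later reduced the complexity of the centers to $\ell$. They keep the framework of~\cite{BDR} and add a considerably more involved geometric construction.

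Another way to shrink the input is a coreset, that is, a small weighted set that approximates the cost of all solutions at once. Coresets for our problem are known~\cite{BR22,BCJ22,CDRSS25,MRSS26}, and Buchin and Rohde~\cite{BR22} use one to speed up a $(5+\eps)$-approximation for $k=1$. These constructions rest on uniform convergence over all centers, obtained from VC-dimension bounds or chaining, and the problem on the coreset still has to be solved afterwards.

\subsection{Our Contributions}

We give a new proof of the main theorem of~\cite{BDR}, in the following form.

\begin{theorem}\label{thm:main}
Let $d,k\ge1$ and $\ell\ge2$ be integers. There is a randomized algorithm that takes a set $T$ of $n$ polygonal curves in $\R^d$ of complexity at most $m$ and numbers $\eps,\delta\in(0,1)$, and returns a set $C$ of $k$ curves of complexity at most $2\ell-2$ such that, with probability at least $1-\delta$,
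\[
\cost(T,C)\le(1+\eps)\cost(T,C^\ast),
\]
where $C^\ast$ is an optimal $(k,\ell)$-median solution for $T$. Its worst-case running-time is
\[
n\cdot m^{2k\ell}\cdot(dk\ell/\eps)^{O(dk\ell)}\cdot\log(2/\delta).
\]
\end{theorem}

For comparison, Theorem~1.1 and Corollary~7.5 of~\cite{BDR} require $\eps\le0.158$ and give running-time $n\cdot2^{O(\eps^{-3}\ln^2(1/\delta)+\log m)}$ for constant $d,k,\ell$. The only external result we use is that Fr\'echet distances can be computed efficiently~\cite{AG95}.

The proof starts from a set $A$ of $O(k)$ curves whose cost is $O(1)$ times the optimum. We draw $s$ input curves with probabilities proportional to their distances from $A$ and \emph{add $A$ itself to the sample}. For each optimal center $\sigma$ we exhibit a grid curve $c$ that serves all curves of the sample about as well as $\sigma$ does. Two observations finish the argument.
\begin{itemize}
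\item The curve $c$ is determined by $2\ell-1$ extreme values over the sample: two for each edge of $\sigma$, and one for the scale of the grid. So a further random curve changes $c$ with probability less than $2\ell/s$. If it does not, then $c$ serves it too.
\item Since $c$ serves the curves of $A$, any other curve loses at most twice its distance from $A$, which is proportional to its probability of being drawn. So the expected loss is an $O(\ell/s)$ fraction of the cost of $A$.
\end{itemize}
Neither step depends on the size of a cluster. For this reason a single sample handles all $k$ centers, and both pruning and superset-sampling become unnecessary. Furthermore, we only reason about $k$ fixed centers, so uniform convergence is not needed either.

Several ingredients are borrowed. Shortcutting to $2\ell-2$ vertices and searching grids around sampled vertices are the ideas of~\cite{BDR}. The alternative that either the sample reveals the scale or a rough center is already good also occurs there, following~\cite{KSS04,NT20}. The set $A$ is computed by the seeding of Arthur and Vassilvitskii~\cite{AV07}, which we analyze as Aggarwal, Deshpande and Kannan~\cite{ADK09} do. Jaiswal, Kumar and Sen~\cite{JKS14} used such sampling in an approximation scheme for $k$-means. Measuring errors against the distances to both the optimal and the rough solution is customary for coresets~\cite{CSS21}. The symmetry argument is the sampling lemma of Clarkson~\cite{Clarkson95} and G\"artner and Welzl~\cite{GW01}, known in learning theory as stable compression~\cite{BHMZ20}. Our contribution is the stable choice of the candidate (Lemma~\ref{lem:stable}) and the way it is combined with the rough solution (Theorem~\ref{thm:candidates}).

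\subsection{Organization}

After fixing notation in Section~\ref{sec:prelim}, we prove a shortcutting lemma and compute the rough solution in Section~\ref{sec:rough}. Section~\ref{sec:stable} constructs the candidates and analyzes them for one center. Section~\ref{sec:main} sums over the $k$ centers and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We write $\norm{\cdot}$ for the Euclidean norm, and $\norm{\sigma-\tau}_\infty=\max_{t\in[0,1]}\norm{\sigma(t)-\tau(t)}$ for continuous maps $\sigma,\tau\colon[0,1]\to\R^d$.

\begin{definition}[grid]
For $w>0$ and $p\in\R^d$, let $G(p,w)$ be the point obtained by rounding every coordinate of $p$ down to a multiple of $w$. For $X\subseteq\R^d$, let $\mathbb{G}(X,w)=\{G(p,w)\mid p\in X\}$.
\end{definition}

Rounding moves a point by at most $\sqrt d\,w$. If $X$ is an axis-parallel cube of side length $L$, then $|\mathbb{G}(X,w)|\le(L/w+2)^d$.

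\begin{definition}[polygonal curve]
A polygonal curve of complexity $j\ge2$ is a continuous map $\tau\colon[0,1]\to\R^d$ with instants $0=t_1<\dots<t_j=1$, such that on each $[t_i,t_{i+1}]$ it runs along the segment from $\tau(t_i)$ to $\tau(t_{i+1})$ without turning back. These segments are its edges. The points $\tau(t_i)$ are its vertices, and they may coincide or be collinear. The set of instants is $I(\tau)$, and $\X_j$ is the class of polygonal curves of complexity at most $j$.
\end{definition}

We write $\langle p_1,\dots,p_j\rangle$ for the curve with these vertices, equally spaced instants and constant speed on each edge. For a finite set $M=\{u_1<\dots<u_j\}\subset[0,1]$ that contains $0$ and $1$, we put $\tau[M]=\langle\tau(u_1),\dots,\tau(u_j)\rangle$.

\begin{definition}[Fr\'echet distance]
A reparameterization is an increasing continuous bijection $h\colon[0,1]\to[0,1]$. The Fr\'echet distance is $d_F(\sigma,\tau)=\inf_h\norm{\sigma-\tau\circ h}_\infty$, where $h$ ranges over all reparameterizations.
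\end{definition}

The Fr\'echet distance is symmetric and satisfies the triangle-inequality. It depends only on the two vertex sequences, and subdividing an edge does not affect it. By convexity of the norm,
\begin{equation}\label{eq:vertexwise}
d_F(\langle p_1,\dots,p_j\rangle,\langle q_1,\dots,q_j\rangle)\le\max_i\norm{p_i-q_i}.\tag{I}
\end{equation}

\begin{definition}[$(k,\ell)$-median clustering]
For finite sets $T$ and $C\neq\emptyset$ of curves, let $d_F(\tau,C)=\min_{c\in C}d_F(\tau,c)$ and $\cost(T,C)=\sum_{\tau\in T}d_F(\tau,C)$. Given a non-empty $T\subset\X_m$, the $(k,\ell)$-median problem asks for a set $C^\ast\subset\X_\ell$ of $k$ curves of minimum cost.
\end{definition}

Throughout, we fix $T$ and $C^\ast$ and put $\OPT=\cost(T,C^\ast)$. Assigning each input curve to a nearest center partitions $T$ into at most $k$ non-empty \emph{clusters} $T_i$ with centers $\sigma_i\in C^\ast$.

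\begin{definition}[distance sampling]
For a finite non-empty set $A$ of curves, $p_A$ is the distribution on $T$ given by $p_A(\tau)=d_F(\tau,A)/\cost(T,A)$. If $\cost(T,A)=0$, it is the uniform distribution.
\end{definition}

In both cases, $\cost(B,A)=p_A(B)\cost(T,A)$ for all $B\subseteq T$. We work on a real RAM with rounding, on which a draw from a given distribution on $T$ takes time $O(n)$. Distances are computed by the following result.

\begin{theorem}[Alt and Godau~\cite{AG95}]\label{thm:altgodau}
The Fr\'echet distance of two polygonal curves in $\R^d$ of complexities $i$ and $j$ can be computed in time $d^{O(1)}\cdot ij\log(ij)$.
\end{theorem}

\section{Simple \texorpdfstring{$14$}{14}-Approximation with \texorpdfstring{$O(k)$}{O(k)} Centers}\label{sec:rough}

We begin with the only geometric fact we need. Let $\sigma\in\X_\ell$ have instants $t_1<\dots<t_j$, and let $M\subset[0,1]$ be a finite set containing $0$ and $1$. Define $\ext_\sigma(M)$ to consist of the smallest and the largest element of each non-empty set $M\cap[t_i,t_{i+1}]$. It contains $0$ and $1$ and has at most $2\ell-2$ elements.

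\begin{lemma}[shortcutting]\label{lem:shortcut}
Every polygonal curve $\tau$ with $I(\tau)\subseteq M$ satisfies $d_F(\tau,\sigma[\ext_\sigma(M)])\le\norm{\tau-\sigma}_\infty$.
\end{lemma}
\begin{proof}
The vertex sequence of $\tau[M]$ arises from that of $\tau$ by subdividing edges. Likewise, $\sigma[M]$ arises from $\sigma[\ext_\sigma(M)]$ by subdividing edges, because the points $\sigma(t)$ with $t\in M\cap[t_i,t_{i+1}]$ lie in order on a segment. So the distance in question equals $d_F(\tau[M],\sigma[M])$, and~\eqref{eq:vertexwise} applies.
\end{proof}

As a first use, we simplify a curve by brute force; compare~\cite{AHMW05}. Let $\simpl(\tau)$ be a curve closest to $\tau$ among all $\tau[N]$ with $\{0,1\}\subseteq N\subseteq I(\tau)$ and $|N|\le2\ell-2$.

\begin{lemma}[simplification]\label{lem:simpl}
For all $\tau\in\X_m$ and $\sigma\in\X_\ell$ we have $d_F(\tau,\simpl(\tau))\le2\,d_F(\tau,\sigma)$.
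\end{lemma}
\begin{proof}
Let $\sigma'=\sigma\circ h$ for a reparameterization $h$, and let $N=\ext_{\sigma'}(I(\tau))$. By Lemma~\ref{lem:shortcut} and~\eqref{eq:vertexwise}, both $\tau$ and $\tau[N]$ are within distance $\norm{\tau-\sigma'}_\infty$ of $\sigma'[N]$. Hence $d_F(\tau,\simpl(\tau))\le2\norm{\tau-\sigma'}_\infty$. Now take the infimum over $h$.
\end{proof}

Algorithm~\ref{alg:rough} is the seeding of~\cite{AV07}, except that every drawn curve is simplified.

\begin{algorithm}[H]
\caption{Rough Solution by Distance Sampling}\label{alg:rough}
\begin{algorithmic}[1]
\Procedure{Rough-Solution}{$T$}
  \State $A\gets\{\simpl(\tau)\}$ for an arbitrary $\tau\in T$
  \For{$28k$ rounds}
    \State draw $\tau$ from $p_A$ and add $\simpl(\tau)$ to $A$
  \EndFor
  \State \Return $A$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:rough}
Algorithm~\ref{alg:rough} returns a set $A\subset\X_{2\ell-2}$ of at most $28k+1$ curves. With probability at least $3/4$ it satisfies $\cost(T,A)\le14\,\OPT$.
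\end{theorem}
\begin{proof}
Let $\rho_i=\cost(T_i,\{\sigma_i\})/|T_i|$. The \emph{core} of $T_i$ consists of its curves within distance $2\rho_i$ of $\sigma_i$, and contains at least half of $T_i$. For the current set $A$, let $r_i=d_F(\sigma_i,A)$, and call $T_i$ \emph{settled} if $r_i\le6\rho_i$. By Lemma~\ref{lem:simpl}, drawing a curve from the core of $T_i$ settles $T_i$ for good.

The triangle-inequality gives $\cost(T_i,A)\le|T_i|(\rho_i+r_i)$. Thus the settled clusters contribute at most $7\,\OPT$ to $\cost(T,A)$. An unsettled cluster contributes at most $\frac76|T_i|r_i$, and its core alone contributes at least $\frac12|T_i|(r_i-2\rho_i)\ge\frac13|T_i|r_i$, which is at least $\frac27$ of the cluster's contribution. Consequently, a round that starts with $\cost(T,A)>14\,\OPT$ settles a new cluster with probability at least $\frac12\cdot\frac27=\frac17$.

Let $q$ be the probability that the final cost exceeds $14\,\OPT$. The cost never increases, so each round settles a new cluster with probability at least $q/7$. At most $k$ rounds can do so. Taking expectations yields $28k\cdot q/7\le k$, that is, $q\le1/4$.
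\end{proof}

\section{Candidates for One Median by Stable Shortcutting}\label{sec:stable}

In this section we fix $\eta\in(0,1/2]$ and a finite non-empty set $A\subset\X_{2\ell-2}$. Call a set $S$ \emph{admissible} if $A\subseteq S\subseteq A\cup T$. Algorithm~\ref{alg:candidates} builds a set $K(S)$ of candidates from an admissible set. It tries every distance between $A$ and $S$ as the scale of a grid.

\begin{algorithm}[H]
\caption{Candidates from a Sample}\label{alg:candidates}
\begin{algorithmic}[1]
\Procedure{Candidates}{$A,S,\eta$}
  \State $K\gets A$
  \For{$a\in A$ and $\tau\in S$ with $\lambda=d_F(a,\tau)>0$}
    \State $P_\lambda\gets\bigcup_v\mathbb{G}\bigl(v+[-5\lambda,5\lambda]^d,\ \eta^2\lambda/(2\sqrt d)\bigr)$ \Comment{$v$: all vertices of curves in $S$}
    \State add to $K$ all curves with at most $2\ell-2$ vertices from $P_\lambda$
  \EndFor
  \State \Return $K$
\EndProcedure
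\end{algorithmic}
\end{algorithm}

We also fix a curve $\sigma\in\X_\ell$, which the algorithm does not know. A curve $c$ \emph{serves} $\tau$ if
\[
d_F(\tau,c)\le f_\sigma(\tau):=(1+3\eta)\,d_F(\tau,\sigma)+3\eta\,d_F(\tau,A).
\]
The next lemma is the core of the proof.

\begin{lemma}[stable shortcutting]\label{lem:stable}
One can assign a candidate $c(S)\in K(S)$ to every admissible set $S$ in such a way that
\begin{enumerate}
\item[(i)] $c(S)$ serves every curve of $S$, and
\item[(ii)] there are at most $2\ell-1$ curves $\tau\in S\setminus A$ with $c(S\setminus\{\tau\})\ne c(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a\in A$ be closest to $\sigma$ and let $r=d_F(a,\sigma)$. If $r=0$, we take $c(S)=a$ for all $S$. So assume $r>0$. Once and for all, reparameterize every $\tau\in A\cup T$ so that
\[
\norm{\tau-\sigma}_\infty\le d_F(\tau,\sigma)+\eta r.
\]
This changes neither vertices nor Fr\'echet distances. Call $\tau$ \emph{near} if $d_F(\tau,\sigma)\le r/\eta$, and note that $a$ is near. For an admissible $S$, define
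\[
\lambda=\max_{\tau\in S\text{ near}}d_F(a,\tau),\qquad
M=\bigcup_{\tau\in S\text{ near}}I(\tau),\qquad
N=\ext_\sigma(M).
\]
If $\lambda\le r/2$, let $c(S)=a$. Otherwise, let $c(S)$ be the curve obtained from $\sigma[N]$ by rounding its vertices to the grid of width $\eta^2\lambda/(2\sqrt d)$.

The curve $c(S)$ depends on $S$ only through $\lambda$ and $N$. Choose one near curve of $S$ that attains $\lambda$ and, for each $t\in N$, one that has $t$ as an instant. Deleting any other curve of $S\setminus A$ changes neither $\lambda$ nor $N$. This proves~(ii).

Next we show that $c(S)\in K(S)$ and that
\begin{equation}\label{eq:near}
d_F(\tau,c(S))\le d_F(\tau,\sigma)+2\eta r\qquad\text{for all near }\tau\in S.\tag{II}
\end{equation}

\textbf{Case 1:} $\lambda\le r/2$. Then $c(S)=a\in K(S)$, and every near $\tau\in S$ satisfies
\[
d_F(\tau,a)\le r/2\le r-d_F(\tau,a)\le d_F(\tau,\sigma).
\]

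\textbf{Case 2:} $\lambda>r/2$. Each $t\in N$ is an instant of some near $\tau\in S$. The distance from $\sigma(t)$ to the vertex $\tau(t)$ is at most $d_F(\tau,\sigma)+\eta r\le\lambda+2r<5\lambda$. Hence all vertices of $c(S)$ lie in $P_\lambda$, and $c(S)\in K(S)$. Since $\lambda\le r+r/\eta\le2r/\eta$, rounding moves each vertex by at most $\eta^2\lambda/2\le\eta r$. Now~\eqref{eq:near} follows from Lemma~\ref{lem:shortcut} and~\eqref{eq:vertexwise}.

It remains to derive~(i). Every curve $\tau$ satisfies $r\le d_F(\tau,\sigma)+d_F(\tau,A)$, so by~\eqref{eq:near} the near curves of $S$ are served. Applying~\eqref{eq:near} to $a$ gives $d_F(\sigma,c(S))\le2r+2\eta r\le3r$. If $\tau$ is not near, then $r<\eta\,d_F(\tau,\sigma)$, and therefore $d_F(\tau,c(S))\le d_F(\tau,\sigma)+3r\le f_\sigma(\tau)$.
\end{proof}

We now pass from the sample to the entire input.

\begin{theorem}\label{thm:candidates}
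Let $\tau_1,\dots,\tau_s$ be drawn independently from $p_A$, and let $S=A\cup\{\tau_1,\dots,\tau_s\}$. There are a candidate $c\in K(S)$ and a set $B\subseteq T$, both depending on the sample, such that $\E[p_A(B)]\le(2\ell-1)/(s+1)$ and, for every $\tau\in T$,
\[
d_F(\tau,c)\le
\begin{cases}
f_\sigma(\tau)&\text{if }\tau\notin B,\\
f_\sigma(\tau)+2\,d_F(\tau,A)&\text{if }\tau\in B.
\end{cases}
\]
\end{theorem}
\begin{proof}
Take $c=c(S)$ and $B=\{\tau\in T\mid c(S\cup\{\tau\})\ne c(S)\}$. If $\tau\notin B$, then $c=c(S\cup\{\tau\})$ serves $\tau$ by Lemma~\ref{lem:stable}(i). If $\tau\in B$, let $b\in A$ be closest to $\tau$. Since $c$ serves $b$ and $d_F(b,A)=0$,
\begin{align*}
d_F(\tau,c)&\le d_F(\tau,b)+(1+3\eta)\,d_F(b,\sigma)\\
&\le d_F(\tau,A)+(1+3\eta)\bigl(d_F(\tau,A)+d_F(\tau,\sigma)\bigr)=f_\sigma(\tau)+2\,d_F(\tau,A).
\end{align*}

To bound $\E[p_A(B)]$, draw one more independent curve $\tau_{s+1}$ from $p_A$. Let $S^+=S\cup\{\tau_{s+1}\}$ and $S_j=A\cup\{\tau_i\mid 1\le i\le s+1,\ i\ne j\}$, and let $\mathcal{E}_j$ be the event $c(S_j)\ne c(S^+)$. Then $\E[p_A(B)]=\Pr[\mathcal{E}_{s+1}]$, and by symmetry the events $\mathcal{E}_1,\dots,\mathcal{E}_{s+1}$ are equally likely. If $\mathcal{E}_j$ occurs, then $\tau_j$ is not in $A$ and was drawn only once, and $S_j=S^+\setminus\{\tau_j\}$. By Lemma~\ref{lem:stable}(ii), at most $2\ell-1$ of the events occur together. Hence $(s+1)\Pr[\mathcal{E}_{s+1}]\le2\ell-1$.
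\end{proof}

\section{\texorpdfstring{$(1+\eps)$-Approximation for $(k,\ell)$-Median}{Approximation Scheme for (k,l)-Median}}\label{sec:main}

Algorithm~\ref{alg:main} uses one set of candidates for all $k$ centers and searches it exhaustively.

\begin{algorithm}[H]
\caption{$(k,\ell)$-Median by Stable Shortcutting}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{$(k,\ell)$-Median}{$T,\eps$}
  \State $\eta\gets\eps/73$, \ $s\gets\lceil8k\ell/\eta\rceil$
  \State $A\gets$ \Call{Rough-Solution}{$T$} \Comment{Algorithm~\ref{alg:rough}}
  \State $S\gets A$ together with $s$ curves drawn independently from $p_A$
  \State $K\gets$ \Call{Candidates}{$A,S,\eta$} \Comment{Algorithm~\ref{alg:candidates}}
  \State \Return a set $C\subseteq K$ with $1\le|C|\le k$ that minimizes $\cost(T,C)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

We first bound the cost of the output, and then the running-time.

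\begin{theorem}\label{thm:quality}
Algorithm~\ref{alg:main} returns a set $C\subset\X_{2\ell-2}$ of at most $k$ curves. With probability at least $1/2$ it satisfies $\cost(T,C)\le(1+\eps)\OPT$.
\end{theorem}
\begin{proof}
Condition on a set $A$ with $\cost(T,A)\le14\,\OPT$. By Theorem~\ref{thm:rough}, such a set is obtained with probability at least $3/4$. Applying Theorem~\ref{thm:candidates} to each $\sigma_i$ gives candidates $c_i\in K$ and sets $B_i\subseteq T$ with
\[
\E\Bigl[\sum_ip_A(B_i)\Bigr]\le\frac{2k\ell}{s}\le\frac\eta4.
\]
By Markov's inequality, $\sum_ip_A(B_i)\le\eta$ with probability at least $3/4$. In that case, assigning each cluster $T_i$ to $c_i$ shows that
\begin{align*}
\cost(T,C)&\le\sum_i\sum_{\tau\in T_i}f_{\sigma_i}(\tau)+2\sum_i\cost(B_i,A)\\
&\le(1+3\eta)\OPT+3\eta\cost(T,A)+2\eta\cost(T,A)\\
&\le(1+73\eta)\OPT=(1+\eps)\OPT.
\end{align*}
The overall probability of success is at least $9/16$.
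\end{proof}

\begin{theorem}\label{thm:time}
The worst-case running-time of Algorithm~\ref{alg:main} is $n\cdot m^{2k\ell}\cdot(dk\ell/\eps)^{O(dk\ell)}$.
\end{theorem}
\begin{proof}
Put $Q=dk\ell/\eps\ge2$. Every distance we evaluate is between a curve of complexity at most $m$ and one of complexity at most $2\ell-2$, so it takes time $m^2Q^{O(1)}$ by Theorem~\ref{thm:altgodau}. One simplification tries at most $m^{2\ell-4}$ curves. Thus $A$ and $S$ are computed in time $n\,m^{2\ell}Q^{O(1)}$, and $|S|\le Q^{O(1)}$.

There are at most $|S|^2$ scales $\lambda$, and $|P_\lambda|\le|S|\,m\,(20\sqrt d/\eta^2+2)^d\le m\,Q^{O(d)}$ for each of them. Hence $K$ has size at most $m^{2\ell-2}Q^{O(d\ell)}$, and it can be listed in time $m^{2\ell}Q^{O(d\ell)}$. The last step evaluates at most $|K|^k$ sets with at most $nk$ distances each. It takes time $n\,m^{(2\ell-2)k+2}Q^{O(dk\ell)}$, and $(2\ell-2)k+2\le2k\ell$.
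\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:main} independently $\lceil\log_2(1/\delta)\rceil$ times and keep the cheapest result. If it has fewer than $k$ curves, add arbitrary segments, which cannot increase the cost. By Theorem~\ref{thm:quality}, the probability that all runs fail is at most $\delta$. Theorem~\ref{thm:time} gives the running-time.
\end{proof}

\section{Conclusion}

We have derived the bicriteria approximation scheme of~\cite{BDR} from one shortcutting lemma, two stages of distance sampling and a symmetry argument. Theorems~\ref{thm:candidates} and~\ref{thm:quality} use nothing about curves beyond the triangle-inequality and Lemma~\ref{lem:stable}, so they carry over to any metric space with a stable choice of candidates. Our argument does not give the stronger guarantee of Cheng and Huang~\cite{CH23}, whose centers have only $\ell$ vertices. It would be interesting to know whether such centers can be chosen stably as well, since this would yield an equally short clustering argument for their result.

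\begin{thebibliography}{99}
\small

\bibitem{ABS10} M.~R. Ackermann, J.~Bl\"omer and C.~Sohler. Clustering for metric and nonmetric distance measures. \emph{ACM Transactions on Algorithms}, 6(4), 2010.

\bibitem{AHMW05} P.~K. Agarwal, S.~Har-Peled, N.~H. Mustafa and Y.~Wang. Near-linear time approximation algorithms for curve simplification. \emph{Algorithmica}, 42, 2005.

\bibitem{ADK09} A.~Aggarwal, A.~Deshpande and R.~Kannan. Adaptive sampling for $k$-means clustering. In \emph{APPROX-RANDOM}, 2009.

\bibitem{AG95} H.~Alt and M.~Godau. Computing the Fr\'echet distance between two polygonal curves. \emph{International Journal of Computational Geometry \& Applications}, 5, 1995.

\bibitem{AV07} D.~Arthur and S.~Vassilvitskii. $k$-means++: the advantages of careful seeding. In \emph{SODA}, 2007.

\bibitem{BHMZ20} O.~Bousquet, S.~Hanneke, S.~Moran and N.~Zhivotovskiy. Proper learning, Helly number, and an optimal SVM bound. In \emph{COLT}, 2020.

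\bibitem{BCJ22} V.~Braverman, V.~Cohen-Addad, S.~H.-C. Jiang, R.~Krauthgamer, C.~Schwiegelshohn, M.~B. Toftrup and X.~Wu. The power of uniform sampling for coresets. In \emph{FOCS}, 2022.

\bibitem{BDS20} K.~Buchin, A.~Driemel and M.~Struijs. On the hardness of computing an average curve. In \emph{SWAT}, 2020.

\bibitem{BDR} M.~Buchin, A.~Driemel and D.~Rohde. Approximating $(k,\ell)$-median clustering for polygonal curves. In \emph{SODA}, 2021. Statement numbers refer to arXiv:2009.01488.

\bibitem{BR22} M.~Buchin and D.~Rohde. Coresets for $(k,\ell)$-median clustering under the Fr\'echet distance. arXiv:2104.09392, 2021.

\bibitem{CH23} S.-W. Cheng and H.~Huang. Curve simplification and clustering under Fr\'echet distance. In \emph{SODA}, 2023. arXiv:2207.07809.

\bibitem{Clarkson95} K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{Journal of the ACM}, 42(2), 1995.

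\bibitem{CDRSS25} V.~Cohen-Addad, A.~Draganov, M.~Russo, D.~Saulpic and C.~Schwiegelshohn. A tight VC-dimension analysis of clustering coresets with applications. In \emph{SODA}, 2025. arXiv:2501.06588.

\bibitem{CSS21} V.~Cohen-Addad, D.~Saulpic and C.~Schwiegelshohn. A new coreset framework for clustering. In \emph{STOC}, 2021.

\bibitem{DHPS25} A.~Driemel, J.~H\"ockendorff, I.~Psarros and C.~Sohler. A near-linear time approximation scheme for $(k,\ell)$-median clustering under discrete Fr\'echet distance. arXiv:2508.07008, 2025.

\bibitem{DKS16} A.~Driemel, A.~Krivo\v{s}ija and C.~Sohler. Clustering time series under the Fr\'echet distance. In \emph{SODA}, 2016.

\bibitem{GW01} B.~G\"artner and E.~Welzl. A simple sampling lemma: analysis and applications in geometric optimization. \emph{Discrete \& Computational Geometry}, 25, 2001.

\bibitem{Indyk00} P.~Indyk. \emph{High-dimensional computational geometry}. PhD thesis, Stanford University, 2000.

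\bibitem{JKS14} R.~Jaiswal, A.~Kumar and S.~Sen. A simple $D^2$-sampling based PTAS for $k$-means and other clustering problems. \emph{Algorithmica}, 70, 2014.

\bibitem{KSS04} A.~Kumar, Y.~Sabharwal and S.~Sen. A simple linear time $(1+\eps)$-approximation algorithm for $k$-means clustering in any dimensions. In \emph{FOCS}, 2004.

\bibitem{MRSS26} A.~Munteanu, M.~Russo, D.~Saulpic and C.~Schwiegelshohn. Terminal dimension reduction for time series with applications. arXiv:2607.09490, 2026.

\bibitem{NT20} A.~Nath and E.~Taylor. $k$-median clustering under discrete Fr\'echet and Hausdorff distances. arXiv:2004.00722, 2020.

\end{thebibliography}

\end{document}
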